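# Distributed Approximate Computing: The Tradeoff between Rate, Locality and Reliability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated sources are compressed separately, and each sample of a function of them must be approximately recovered from $t$ compressed bits with error probability $\delta$. We study how the optimal rate depends on $t$ and $\delta$, and find two different laws. First, the constant-locality rates of Yuan, Guo, Huang and Jin can be approached to within $2^{-\Omega(t)}$, with nonadaptive probes and vanishing error. In particular, $O(\log\frac1\gamma)$ probes suffice to compress any memoryless source to within $\gamma$ of its entropy. This improves the $O(\frac1\gamma\log\frac1\gamma)$ bound of Mazumdar, Chandar and Wornell and matches their lower bound. Second, for every source with full support, every function and any number of encoders, a fraction $\Omega(\min\{1,\sqrt{\log(1/\delta)/t}\})$ of the rate penalty of constant locality persists as $\delta\to0$, even with adaptive probes. This converse does not require knowing the classical rate region, and it is tight for Slepian–Wolf coding and for computing with side information. For example, Slepian–Wolf coding at distance $\gamma$ from the boundary of the region has optimal locality $\Theta(\gamma^{-2}\log\frac1\delta)$ when $\delta\le\gamma^{C}$.

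## I. Introduction

Compressed data are often queried one entry at a time. Three quantities then matter: the rate, the number $t$ of compressed bits read for a query (the *locality*), and the probability $\delta$ of a wrong answer. The classical theory of distributed compression and computing [1]–[5] concerns the rate alone.

Local decoding of a single source was studied in [6]–[8]. Mazumdar, Chandar and Wornell [7] achieved rate $H(X)+\gamma$ and vanishing error with $O(\frac1\gamma\log\frac1\gamma)$ probes. They also showed that $\Omega(\log\frac1\gamma)$ probes are needed for non-dyadic sources. To our knowledge this exponential gap has remained open; see the account in [9]. Logarithmic locality was known for lossy compression of fair bits [10]. Succinct data structures such as [11] have very small redundancy, but they read adaptively addressed words of $\Theta(\log n)$ bits.

Correlated sources behave differently. Vatedka, Chandar and Tchamkerten [12] showed that compressing a confusable source below its entropy forces $\delta\ge2^{-O(t)}$ for nonadaptive probes, and $\delta\ge 2^{-O(2^t)}$ for adaptive ones. Yuan, Guo, Huang and Jin [13] treated approximate computing of an arbitrary function. For sources with full support they found the rate region under constant locality, which is generally smaller than the classical region. These results describe one end of a tradeoff, and the classical theory describes the other. They do not say how many probes are needed to come within $\gamma$ of either end.

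In this work we address both questions. We first design a layered scheme whose rates exceed those of [13] by only $2^{-\Omega(t)}$. Its first layer is a sparse network of random lookup tables, in place of a block code. Such random gates were proposed for lossy compression in [14]. The second layer is the expander graph code, used as in [7], [13].

We then prove a converse for all $t$ and $\delta$. It shows that a reliable local code stays reliable when a fraction of order $\sqrt{\log(1/\delta)/t}$ of the samples lose their correlation. The code must therefore pay the constant-locality rate on that fraction. For lossless compression the results are as follows, under the hypotheses stated in Sections III and V.

| Problem | Earlier lower bound on $t$ | Earlier upper bound on $t$ | This work |
|---|---|---|---|
| One source, gap $\gamma$, $\delta\to0$ | $\Omega(\log\frac1\gamma)$ | $O(\frac1\gamma\log\frac1\gamma)$ | $\Theta(\log\frac1\gamma)$ |
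| Slepian–Wolf, gap $\gamma$ | $\Omega(\log\frac1\delta)$, nonadaptive | $O(\frac1{\gamma^2}\log\frac1\delta)$ | $\Theta(\frac1{\gamma^2}\log\frac1\delta)$, adaptive or not |

Thus one source can be compressed with exponentially fewer probes than a block code uses. For Slepian–Wolf coding, reading a whole block is optimal up to a constant factor.

The converse rests on an approximate log-convexity of the probability of a rectangle as a function of the correlation. The closest earlier results that we know come from communication complexity. Chakrabarti and Regev [15] proved a correlation inequality for large rectangles. Hadar, Liu, Polyanskiy and Shayevitz [16] bounded the relative entropy between transcripts at two correlations, and Sağlam [17] proved a near log-convexity theorem for random walks. We need a multiplicative bound on rare events, since a relative entropy bound would lose about a factor $\gamma$ here. We give a self-contained proof.

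Section II formulates the problem. Section III gives the coding schemes and Section IV the converse. Sections V and VI show that the bounds match for lossless compression and for computing with side information. Section VII gives examples, and Section VIII concludes.

## II. Problem Formulation and Preliminaries

### A. Local Decoding in Distributed Approximate Computing

Let $(X_{0,i},X_{1,i},\dots,X_{m,i})$, $i\in[n]$, be i.i.d. with law $P$ on a finite product alphabet. The marginals $P_0,\dots,P_m$ are positive. Encoder $k\in[m]$ maps $X_k^n$ to a string $M_k$ of $nR_k$ bits. The sequence $X_0^n$ is side information at the decoder and may be constant. This model contains the distributed problem and the side information problem of [13].

The target is $Z_i=f(X_{0,i},\dots,X_{m,i})$. We are given a tolerance $\epsilon\ge0$ and a distortion measure $d$ with $d(z,z)=0$. To estimate $Z_i$, the decoder probes at most $t$ bits of $M_1,\dots,M_m$ in total. Each address may depend on $i$ and on the bits already read, but not on $X_0^n$. The probes are *nonadaptive* if the addresses depend only on $i$. The output $\hat Z_i$ is a function of the bits read and of $X_0^n$. The code has *error at most $\delta$* if
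$$\frac1n\sum_{i=1}^n\mathbb P[d(Z_i,\hat Z_i)>\epsilon]\le\delta .$$
Our converses allow adaptive probes and this average criterion. Our schemes are nonadaptive and meet the error bound for every $i$. Randomization does not help, since random choices can be fixed without increasing the average error.

Fix weights $\lambda\in[0,\infty)^m$. Let $\sigma(t,\delta)$ be the infimum of $\lambda\cdot R=\sum_k\lambda_kR_k$ over all codes, of any length, with locality $t$ and error at most $\delta$. As $\lambda$ varies, these numbers give the supporting hyperplanes of the rate region.

Logarithms are binary unless written $\ln$, and $h$ is the binary entropy. The positive constants $a,c,C$ may change between occurrences. They depend only on $P,f,d,\epsilon,\lambda$ and the test channels in use.

### B. The Two Limiting Rates

The *classical rate* is $\sigma_{\rm cl}=\lim_{\delta\downarrow0}\sigma(\infty,\delta)$. No single-letter formula for it is known in general.

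Let $U_1,\dots,U_m$ be the outputs of independent finite test channels $p(u_k|x_k)$. Call the channels *valid* if some function $g$ satisfies $d(Z,g(X_0,U_1,\dots,U_m))\le\epsilon$ almost surely. Define
$$\sigma_{\rm loc}=\min_{\text{valid}}\ \sum_{k=1}^m\lambda_kI(X_k;U_k).$$
The minimum is attained, because each $u_k$ may be replaced by the set $\{x:p(u_k|x)>0\}$. For sources with full support, $\sigma_{\rm loc}$ is the constant-locality optimum of [13].

### C. Expander Graph Code and Other Tools

**Lemma 1** ([18], [8]; see [13, Lemma 1]). *Let $0<\beta<\frac14$ and let $N$ be large. Every vector in $\{0,1\}^N$ with at most $\beta N$ ones can be stored in $O(N\beta\log\frac1\beta)$ bits, so that each coordinate is recovered exactly from $O(\log\frac1\beta)$ nonadaptive probes.*

**Lemma 2** (Marton and McDiarmid; see [19]). *Let $\mathbb Q_0$ be a product law on $n$ coordinates, and let $V$ change by at most $1$ when one coordinate changes. For every law $\mathbb Q_1$ and every $u>0$,*
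$$|\mathbb E_0V-\mathbb E_1V|\le\sqrt{nD(\mathbb Q_1\|\mathbb Q_0)/2},\qquad \mathbb Q_0[V>\mathbb E_0V+nu]\le e^{-2nu^2},$$
*where $D$ is in nats.*

**Lemma 3** (Channel simulation [20]). *Let $(X,U)$ have finite alphabets and let $R>I(X;U)$. With shared randomness, a message of $NR$ bits about an i.i.d. sequence $X^N$ lets the receiver produce $\hat U^N$ such that the law of $(X^N,\hat U^N)$ is within $o(1)$ of the i.i.d. law in total variation.*

## III. The Achievable Rates and the Layered Coding Scheme

The results of this section do not require full support.

**Theorem 1.** *Fix valid test channels. For every sufficiently large $t$ and all $n\ge n_0(t)$, there is a nonadaptive code with locality $t$ and rates*
$$R_k\le I(X_k;U_k)+2^{-ct},\qquad k\in[m],$$
*for which the probability that any symbol is in error is exponentially small in $n$. Hence $\sigma(t,\delta)\le\sigma_{\rm loc}+C2^{-ct}$ for every $\delta>0$.*

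### A. The Layered Coding Scheme

The first layer is supplied by the following lemma, proved in Section III-C.

**Lemma 4.** *Let $(X,U)$ have finite alphabets and support $G$. There is $c_1>0$ such that the following holds for every large $s$ and all $n\ge n_0(s)$, with $\beta=2^{-c_1s}$. There is a map $\varphi:\{0,1\}^\ell\to\mathcal U^n$, with $\ell\le nI(X;U)+1$, in which each output depends on at most $s$ input bits, and*
$$\mathbb P\Big[\min_z\big|\{i:(X_i,\varphi_i(z))\notin G\}\big|>\beta n\Big]\le e^{-\beta^2n/2}.$$

All encoders use the same construction, so we omit the index $k$.

*1) Codebook generation.* Take $\varphi$ from Lemma 4. Give the elements of $\mathcal U$ distinct nonzero labels of $r=\lceil\log(|\mathcal U|+1)\rceil$ bits. Take an expander graph code of length $nr$ and density $\beta$.

*2) Encoding.* Find $z$ attaining the minimum in Lemma 4. If $(X_i,\varphi_i(z))\in G$, put $e_i=0^r$. Otherwise let $e_i$ be the label of some $u$ with $(X_i,u)\in G$. Send $z$ and the expander encoding of $(e_1,\dots,e_n)$. If more than $\beta n$ of the $e_i$ are nonzero, the encoder fails and sends an arbitrary message.

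*3) Decoding.* Recover $\varphi_i(z)$ and $e_i$. Let $\hat U_i=\varphi_i(z)$ if $e_i=0^r$, and otherwise let $\hat U_i$ be the element labelled $e_i$. After doing so for each encoder, output $g(X_{0,i},\hat U_{1,i},\dots,\hat U_{m,i})$.

### B. Analysis

*1) Code length.* Each rate is at most $I(X;U)+\frac1n+O(\beta\log\frac1\beta)$.

*2) Number of probed bits.* Each message is probed $s+r\cdot O(\log\frac1\beta)=O(s)$ times, at fixed addresses.

*3) Error.* If no encoder fails, then $p(\hat U_{k,i}|X_{k,i})>0$ for all $k$ and $i$. By validity, every output is then within the tolerance. Each failure has exponentially small probability.

Taking $s=\lfloor t/C\rfloor$ proves Theorem 1. ∎

### C. Proof of Lemma 4

In this proof $I=I(X;U)$ and $h$ are in nats, and all $p(u)$ are positive. Put
$$w(x,u)=\frac{p(x,u)}{p(x)p(u)},\qquad \zeta=\mathbb E\Big[1-\frac1{w(X,U)}\Big]=1-\sum_{(x,u)\in G}p(x)p(u).$$
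If $\zeta=0$, then $G$ contains every pair and a constant map works. Assume $\zeta>0$. Let $\ell=\lceil nI/\ln2\rceil$, so that $\ell\le Kn$ with $K=1+I/\ln 2$.

For each $i$, independently draw a uniform address tuple $J_i\in[\ell]^s$ and a table $\Phi_i:\{0,1\}^s\to\mathcal U$ with i.i.d. entries of law $p(u)$. Set $\varphi_i(z)=\Phi_i(z_{J_i})$.

We compare two laws of the triples $(X_i,J_i,\Phi_i)_{i\le n}$. Under $\mathbb Q_0$, the source is independent of the addresses and tables. Under $\mathbb Q_1$, we draw a uniform $z^*$, set $U_i=\varphi_i(z^*)$, and draw $X_i$ from $p(x|U_i)$. The likelihood ratio is
$$\Lambda=2^{-\ell}\sum_z\prod_iw(X_i,\varphi_i(z)).$$

Under $\mathbb Q_1$, condition on $(z^*,X^n,U^n)$ and write $w_i=w(X_i,U_i)$. The addresses remain uniform, and the entries other than $\Phi_i(z^*_{J_i})$ remain i.i.d. Suppose $z$ differs from $z^*$ in a fraction $y$ of its bits. With probability $\kappa_y=(1-y)^s$, table $i$ reads the same entry at $z$ as at $z^*$. Otherwise it reads a fresh entry, and $\sum_up(u)w(X_i,u)=1$. Jensen's inequality and $\binom{\ell}{y\ell}\le e^{\ell h(y)}$ give
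$$D(\mathbb Q_1\|\mathbb Q_0)=\mathbb E_1\ln\Lambda\le\ln(\ell+1)+\mathbb E_1\max_{0\le y\le1}\Psi(y),$$
where
$$\Psi(y)=\ell\big(h(y)-\ln2\big)+\sum_i\ln(1-\kappa_y+\kappa_yw_i).$$

Fix $y_0\in(0,\frac12)$ with $Kh(y_0)\le\zeta/2$. For $y\ge y_0$ we have $\Psi(y)\le n(1-y_0)^s\max w$.

For $y<y_0$, use
$$\ln(1-\kappa+\kappa w)\le\ln w-(1-\kappa)\Big(1-\frac1w\Big),\qquad 1-\kappa_y\ge\tfrac12\min\{sy,1\}.$$
Since $\ell\ln2\ge nI$, we obtain
$$\Psi(y)\le n\Big[Kh(y)-\frac\zeta2\min\{sy,1\}\Big]+\Big|\sum_i\ln w_i-nI\Big|+\Big|\sum_i\Big(1-\frac1{w_i}\Big)-n\zeta\Big|.$$
The $w_i$ are i.i.d., so the last two terms have expectation $O(\sqrt n)$. The bracket is nonpositive if $sy\ge1$. Otherwise it is at most
$$Ky\ln\frac ey-\frac{\zeta sy}{2}\le Ke^{-\zeta s/(2K)}.$$
Thus $D(\mathbb Q_1\|\mathbb Q_0)\le Cne^{-cs}+O(\sqrt n)$.

Let $V$ be the minimum in the lemma. It vanishes under $\mathbb Q_1$, and changing one triple changes it by at most $1$. By Lemma 2, $\mathbb E_0V\le\beta n/2$ for a suitable $c_1$, large $s$ and large $n$. Fix addresses and tables for which the expectation over $X^n$ alone obeys this bound. The second part of Lemma 2 completes the proof. ∎

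### D. Optimality of the Exponential Law

The next bound is a form of the converse in [7], based on the same dyadic obstruction as [21]. Appendix A proves the form that we use, which allows adaptive probes.

**Theorem 2.** *Consider lossless compression of one source $X$ without side information. Let $\Delta_t=\max_x\operatorname{dist}(p(x),2^{-t}\mathbb Z)$. Then*
$$\lim_{\delta\downarrow0}\sigma(t,\delta)\ge H(X)+2^{-t-4}\Delta_t^4 .$$

If some $p(x)$ is a non-dyadic rational, then $\Delta_t\ge c2^{-t}$ for all $t$. For almost every source, $\Delta_t\ge4^{-t}$ for large $t$, by the Borel–Cantelli lemma. For all these sources, Theorems 1 and 2 show that **the optimal locality at rate $H(X)+\gamma$ is $\Theta(\log\frac1\gamma)$**.

### E. Rates below the Constant-Locality Region

The benchmark for the converse is Berger–Tung coding [4] on short blocks. The following estimate is standard, and Appendix B includes a proof.

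**Theorem 3.** *Fix valid test channels and any ordering of the encoders. For $\gamma,\delta\in(0,\frac12)$, there is a nonadaptive code with error at most $\delta$, locality at most $C\gamma^{-2}\log\frac1\delta$, and rates*
$$R_k\le I(X_k;U_k|X_0,U_1,\dots,U_{k-1})+\gamma .$$

## IV. The Converse

### A. The Converse Theorem

**Theorem 4.** *Suppose that $P$ has full support. There are $a,c,C>0$ such that, for all $t\ge1$ and $\delta\in(0,1)$,*
$$\sigma(t,\delta)\ \ge\ (1-\theta)\,\sigma(\infty,C\delta^a)+\theta\,\sigma_{\rm loc}-C\delta^a,\qquad \theta=\min\Big\{1,\,c\sqrt{\frac{\log(1/\delta)}t}\Big\}.$$

Letting $\delta\to0$ gives a statement in terms of the two limiting rates alone.

**Corollary 1.** *For a source with full support and every $\kappa>0$,*
$$\liminf_{\delta\downarrow0}\ \sigma\big(\lceil\kappa\log\tfrac1\delta\rceil,\delta\big)\ \ge\ \sigma_{\rm cl}+\min\Big\{1,\frac c{\sqrt\kappa}\Big\}(\sigma_{\rm loc}-\sigma_{\rm cl}).$$

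*Remark 1.* For $\kappa\le c^2$ the right side is $\sigma_{\rm loc}$, which is achievable by Theorem 1. So the region of [13] stays optimal for adaptive decoders until $t$ reaches a constant multiple of $\log\frac1\delta$.

*Remark 2.* Whenever Berger–Tung coding with fixed test channels attains $\sigma_{\rm cl}$, Theorem 3 gives the upper bound $\sigma_{\rm cl}+C/\sqrt\kappa$ for large $\kappa$. The square-root law is then exact.

### B. Rectangles under a Change of Correlation

Let $\mu_\rho(\xi,\eta)=\frac14(1+\rho\xi\eta)$ on $\{\pm1\}^2$. A *rectangle* is a product set $A\times B$.

**Lemma 5.** *Let $0\le\rho\le\frac14$ and $q=\cosh6\rho$. For all $n$ and all $A,B\subseteq\{\pm1\}^n$,*
$$\mu_\rho^n(A\times B)\le\big(\mu_0^n(A\times B)\,\mu_{2\rho}^n(A\times B)\big)^{1/(2q)}.\tag{1}$$
*Consequently, if $E$ is a disjoint union of at most $N$ rectangles, then*
$$\mu_\rho^n(E)\le\mu_0^n(E)^{1/5}N^{18\rho^2}.\tag{2}$$

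*Proof.* Assume that $A$ and $B$ are nonempty, and let $F(\rho)=-\ln\mu_\rho^n(A\times B)$. We show that $F''\le36F$ on $[0,\frac12]$.

*Step 1: the point $\rho=0$.* Let $\xi$ and $\eta$ be independent and uniform on $A$ and $B$. Denote their covariance matrices by $\Sigma$ and $\Sigma'$. Then
$$F(\rho)=F(0)-\ln\mathbb E\prod_j(1+\rho\xi_j\eta_j).$$
Differentiating twice and using independence gives
$$F''(0)=n-\operatorname{Var}\langle\xi,\eta\rangle\le n-\operatorname{tr}(\Sigma\Sigma').\tag{3}$$

Put $W=\frac12(\mathrm{Id}+\Sigma)$ and $W'=\frac12(\mathrm{Id}+\Sigma')$. The eigenvalues of $WW'$ are positive. Using $x\ge1+\ln x$ and $\operatorname{tr}\Sigma,\operatorname{tr}\Sigma'\le n$, we get
$$\tfrac14\big(3n+\operatorname{tr}(\Sigma\Sigma')\big)\ge\operatorname{tr}(WW')\ge n+\ln\det W+\ln\det W'.\tag{4}$$

By successive Schur complements, $\det W$ is the product over $j$ of the minimum of $v^\top Wv$ over vectors with $v_j=1$ and $v_{j+1}=\dots=v_n=0$. For such $v$,
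$$v^\top Wv\ge\tfrac12\big(1+\mathbb E\operatorname{Var}(\xi_j|\xi^{j-1})\big)=1-\frac{b_j}2\ge e^{-b_j},$$
where $b_j=\mathbb E\big[\mathbb E[\xi_j|\xi^{j-1}]^2\big]\in[0,1]$. Pinsker's inequality and the chain rule give $\sum_jb_j\le2\ln(2^n/|A|)$. The same argument applies to $W'$, so
$$\ln\det W+\ln\det W'\ge-2F(0).$$
Now (3) and (4) yield $F''(0)\le8F(0)$.

*Step 2: a point $\rho_0\in[0,\frac12]$.* We shift the correlation by common randomness, a device also used in [16]. Write $\rho=\rho_0+(1-\rho_0)s$, so that $\mu_\rho=\rho_0\mu_1+(1-\rho_0)\mu_s$.

Let $\omega$ record the coordinates drawn from $\mu_1$ and their values. Its law does not depend on $s$. We have $e^{-F(\rho)}=\mathbb E\,G_\omega(s)$, where $G_\omega(s)$ is the probability of a rectangle in the other coordinates under a power of $\mu_s$. Discard those $\omega$ for which the rectangle is empty, and put $\pi(\omega)=\mathbb P(\omega)G_\omega(0)e^{F(\rho_0)}$. At $s=0$,
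$$\big(\ln\mathbb E\,G_\omega\big)''\ge\mathbb E_\pi(\ln G_\omega)''\ge-8\,\mathbb E_\pi\ln\frac1{G_\omega(0)}\ge-8F(\rho_0).$$
The first inequality drops a variance, the second is Step 1, and the third is Jensen's inequality. Hence $F''(\rho_0)\le8(1-\rho_0)^{-2}F(\rho_0)\le36F(\rho_0)$.

*Step 3: comparison.* Let $\tilde F''=36\tilde F$, with $\tilde F=F$ at $0$ and at $2\rho$. Since $(F-\tilde F)''\le36(F-\tilde F)$, the difference has no negative interior minimum. Therefore
$$F(\rho)\ge\tilde F(\rho)=\frac{F(0)+F(2\rho)}{2q},$$
which is (1). Summing (1) over the rectangles of $E$ and applying Hölder's inequality gives
$$\mu_\rho^n(E)\le\mu_0^n(E)^{1/(2q)}\,\mu_{2\rho}^n(E)^{1/(2q)}\,N^{1-1/q}.$$
Finally, $2q<5$ and $1-1/q\le18\rho^2$. ∎

**Lemma 6.** *Let $Q$ and $Q'$ be laws on a finite set $\mathcal A\times\mathcal B$ with the same marginals, and with all entries at least $q_0>0$. If $E\subseteq\mathcal A^n\times\mathcal B^n$ is a disjoint union of at most $N$ rectangles, then*
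$$Q'^n(E)\le Q^n(E)^a\,N^{C\|Q'-Q\|_1^2},$$
*where $a,C>0$ depend only on $q_0$.*

*Proof.* Let $\nu=Q'-Q$. Suppose first that $\rho=\|\nu\|_1/q_0$ lies in $(0,\frac14]$. Fix a pair $(x_0,y_0)$. Since $\nu$ has zero row and column sums,
$$\nu=\sum_{x\ne x_0,\ y\ne y_0}\nu(x,y)\,(\mathbf 1_x-\mathbf 1_{x_0})\otimes(\mathbf 1_y-\mathbf 1_{y_0}).$$
For $r=(x,y)$, place a copy $\mu_\rho^{(r)}$ of $\mu_\rho$ on $\{x,x_0\}\times\{y,y_0\}$. Assign the signs so that the $r$-th term above is $v_r(\mu_\rho^{(r)}-\mu_0^{(r)})$, where $v_r=4|\nu(r)|/\rho$.

Every entry of $\sum_rv_r\mu_0^{(r)}$ is at most $\|\nu\|_1/\rho=q_0$. Hence there is a nonnegative measure $Q^-$ with
$$Q=Q^-+\sum_rv_r\mu_0^{(r)},\qquad Q'=Q^-+\sum_rv_r\mu_\rho^{(r)}.$$
For each coordinate, reveal its mixture component, and also its value if the component is $Q^-$. The revealed data have the same law under $Q^n$ and $Q'^n$. Given these data, $E$ is a disjoint union of at most $N$ rectangles in the remaining signs. By (2) and Jensen's inequality,
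$$Q'^n(E)\le Q^n(E)^{1/5}N^{18\rho^2}.$$

In general, divide the segment from $Q$ to $Q'$ into $\lceil8/q_0\rceil$ equal steps and apply this bound to each step. ∎

### C. Proof of Theorem 4

Consider a code with locality $t$ and error at most $\delta$. We run the same code on the perturbed source
$$P^{[\theta]}=(1-\theta)P+\theta\,P_0\times P_1\times\dots\times P_m .$$

*1) The code remains reliable.* Let $P^{(k)}$ be the product of $P_1,\dots,P_k$ with the joint law of $(X_0,X_{k+1},\dots,X_m)$. Put $Q_k=(1-\theta)P+\theta P^{(k)}$, so that $Q_0=P$ and $Q_m=P^{[\theta]}$.

The laws $Q_{k-1}$ and $Q_k$ have the same marginal on $X_k$, and the same joint marginal on all the other sources. Their distance is at most $2\theta$. By full support, their entries are bounded below independently of $\theta$.

Let $E_i$ be the error event at position $i$. The $i$-th decoder is a decision tree with at most $2^t$ leaves, and each probed bit is a function of one source sequence. Given the leaf and the value of $X_{k,i}$, whether an error occurs depends only on the sources other than $X_k^n$. Thus $E_i$ is a disjoint union of at most $2^t|\mathcal X_k|$ rectangles for the split between $X_k^n$ and the rest.

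Apply Lemma 6 for $k=1,\dots,m$, and average over $i$ using concavity. The error under $P^{[\theta]}$ is at most $\delta^{a_0}2^{C_0\theta^2t}$ for some constants $a_0,C_0>0$. Choose $c^2=a_0/(2C_0)$ in the definition of $\theta$. The error under $P^{[\theta]}$ is then at most
$$\delta'=\delta^{a_0/2}.$$

*2) Splitting the rate.* Generate the perturbed source as follows. Put each position in a set $S$ independently with probability $\theta$. Use the product law on $S$, and use $P$ on $T=[n]\setminus S$. Write $X_T$ for all $m+1$ sources on $T$. Then
$$nR_k\ge H(M_k|S)\ge I(X_{k,T};M_k|S)+H(M_k|X_T,S).\tag{5}$$
We bound the two terms separately.

*3) The correlated positions.* Fix $S$ with $T$ nonempty, and let $e_T$ be the conditional expected number of errors in $T$. The sequences $X_{0,S},\dots,X_{m,S}$ are independent of each other and of $X_T$. So the maps $X_{k,T}\to M_k$ are independent channels, and the decoder can generate $X_{0,S}$ by itself.

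Simulate these channels on many blocks by Lemma 3, using independent shared randomness for each encoder, and then fix all the randomness. This produces codes for $P$, without a locality constraint, whose error tends to at most $e_T/|T|$. Their rates tend to $I(X_{k,T};M_k)/|T|$, evaluated for this $S$. If $e_T\le\sqrt{\delta'}\,|T|$, it follows that
$$\sum_k\lambda_kI(X_{k,T};M_k)\ge|T|\,\sigma(\infty,2\sqrt{\delta'}).$$
Since $\mathbb Ee_T\le n\delta'$, the remaining sets $S$ contribute at most $n\sqrt{\delta'}$ to $\mathbb E|T|=n(1-\theta)$. Therefore
$$\frac1n\sum_k\lambda_kI(X_{k,T};M_k|S)\ge(1-\theta)\,\sigma(\infty,2\sqrt{\delta'})-C\sqrt{\delta'}.\tag{6}$$

*4) The independent positions.* We use the following lemma, proved in Appendix C. It adapts the rounding technique of [13] to auxiliary alphabets of unbounded size.

**Lemma 7.** *Let $X_0,(X_1,U_1),\dots,(X_m,U_m)$ be independent, with $X_k\sim P_k$. Suppose that some function of $(X_0,U_1,\dots,U_m)$ is within tolerance of $f(X_0,\dots,X_m)$, except with probability $e$. Then*
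$$\sum_k\lambda_kI(X_k;U_k)\ge\sigma_{\rm loc}-Ce^{1/(4m)},$$
*where $C$ does not depend on the alphabets of the $U_k$.*

Fix the values of $S$ and $X_T$. Under this conditioning,
$$H(M_k)\ge\sum_{i\in S}I(X_{k,i};M_k).$$
For $i\in S$, the variables $X_{0,i},(X_{1,i},M_1),\dots,(X_{m,i},M_m)$ are independent. The decoder also uses $X_{0,S\setminus\{i\}}$. This is independent of all those variables, so it can be fixed without increasing the error.

Apply Lemma 7 with $U_k=M_k$, sum over $i\in S$, and average over $(S,X_T)$. Concavity gives
$$\frac1n\sum_k\lambda_kH(M_k|X_T,S)\ge\theta\sigma_{\rm loc}-C\delta'^{\,1/(4m)}.\tag{7}$$
Combining (5)–(7) proves Theorem 4, with $a=a_0/(8m)$. ∎

## V. Lossless Compression with Any Number of Encoders

Let $f=(X_1,\dots,X_m)$, with Hamming distortion and $\epsilon=0$. For nonempty $\mathcal S\subseteq[m]$, put $H_{\mathcal S}=H(X_{\mathcal S}|X_0,X_{[m]\setminus\mathcal S})$. The margin of a rate vector inside the Slepian–Wolf region is
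$$\gamma(R)=\min_{\mathcal S}\Big(\sum_{k\in\mathcal S}R_k-H_{\mathcal S}\Big).$$
Let $t^*(R,\delta)$ be the least locality of a code with rates at most $R$ and error at most $\delta$.

**Theorem 5.** *Suppose that $P$ has full support, and that no $X_k$ with $k\in[m]$ is independent of the collection of all other sources. There are $\gamma_0,c,C>0$ such that, whenever $0<\gamma=\gamma(R)\le\gamma_0$ and $0<\delta\le\gamma^C$,*
$$\frac c{\gamma^2}\log\frac1\delta\ \le\ t^*(R,\delta)\ \le\ \frac C{\gamma^2}\log\frac1\delta .$$

*Proof.* Subtracting $\gamma/m$ from every rate leaves a point of the Slepian–Wolf region. This point dominates a convex combination of corner points. Apply Theorem 3 to each corner, with $U_k=X_k$ and gap $\gamma/(2m)$. Time sharing preserves the locality and error bounds, which proves the upper bound.

For the lower bound, let $\mathcal S$ attain $\gamma(R)$, and let $\lambda$ be its indicator vector. Reveal the sources outside $\mathcal S$ to the decoder. Fano's inequality then gives $\sigma(\infty,e)\ge H_{\mathcal S}-C\sqrt e$.

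By full support, a valid $U_k$ must determine $X_k$. Hence $\sigma_{\rm loc}=\sum_{k\in\mathcal S}H(X_k)$. The difference $J=\sigma_{\rm loc}-H_{\mathcal S}$ is positive, since otherwise each source in $\mathcal S$ would be independent of all the others. Theorem 4 gives
$$\gamma\ge\theta J-C\delta^a$$
for suitable constants, which may be chosen uniformly over the finitely many sets $\mathcal S$.

If $\delta\le\gamma^{2/a}$ and $\gamma_0$ is small, then $\theta\le2\gamma/J<1$. Thus $c\sqrt{\log(1/\delta)/t}\le2\gamma/J$, as required. ∎

*Remark 3.* The theorem covers every face of the region. The encoders may be nonlinear, and each compressed bit may depend on the encoder's entire source sequence. Some restriction on $\delta$ is necessary, because a fixed positive error allows rates outside the Slepian–Wolf region.

## VI. Locality in Approximate Computing with Side Information

Let $m=1$ and $\lambda_1=1$, with $f$, $d$ and $\epsilon$ arbitrary. The classical rate is the Wyner–Ziv expression [2], [3]
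$$R_{\rm WZ}=\min_{\text{valid}}I(X_1;U|X_0).$$
Appendix D proves the following quantitative form of its converse.

**Lemma 8.** *If $P$ has full support, then $\sigma(\infty,e)\ge R_{\rm WZ}-Ce^{1/4}$.*

Every such problem obeys one of the two laws.

**Theorem 6.** *Suppose that $P$ has full support and that $t$ is sufficiently large.*

1. *If $\sigma_{\rm loc}=R_{\rm WZ}$, then $\sigma(t,\delta)\le R_{\rm WZ}+2^{-ct}$ for every $\delta>0$.*
2. *If $\sigma_{\rm loc}>R_{\rm WZ}$, then uniformly for $0<\delta\le t^{-C}$,*
$$\sigma(t,\delta)-R_{\rm WZ}=\Theta\Big(\min\Big\{1,\sqrt{\frac{\log(1/\delta)}t}\Big\}\Big).$$

*Proof.* The first claim is Theorem 1. For the second, denote the displayed minimum by $\vartheta$. The upper bound follows from Theorem 3 when $\vartheta$ is small, and from Theorem 1 otherwise.

Theorem 4 and Lemma 8 give
$$\sigma(t,\delta)-R_{\rm WZ}\ge c\vartheta(\sigma_{\rm loc}-R_{\rm WZ})-C\delta^a.$$
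If $\delta\le t^{-1/a}$ and $t$ is large, then $\delta^a\le1/t$ and $\vartheta\ge1/\sqrt t$. The last term is therefore negligible. ∎

## VII. Examples

**Example 1 (A biased bit).** Let $X\sim\mathrm{Bern}(\frac13)$. Then $\Delta_t=2^{-t}/3$. With vanishing error and large $t$, the optimal redundancy lies between $2^{-5t}/1296$ and $2^{-ct}$. Reaching $H(X)+\gamma$ takes $\Theta(\log\frac1\gamma)$ probes.

Now let the decoder see $Y$, the output of a binary symmetric channel with input $X$ and crossover probability in $(0,\frac12)$. Reaching $H(X|Y)+\gamma$ takes $\Theta(\gamma^{-2}\log\frac1\delta)$ probes for $\delta\le\gamma^C$.

**Example 2 (XOR gate).** Let $(X_1,X_2)\sim\mathrm{DSBS}(p)$ with $0<p<\frac12$. Take $f=X_1\oplus X_2$, Hamming distortion, $\epsilon=0$ and $\lambda=(1,1)$. Here $\sigma_{\rm loc}=2$. Revealing one source at a time and applying Fano's inequality gives $\sigma(\infty,e)\ge2h(p)-C\sqrt e$.

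The linear scheme of Körner and Marton [5], on blocks of length $b$ and at rate $h(p)+\gamma$ per encoder, has error $O(e^{-cb\gamma^2})$. As in Theorem 6, the optimal sum rate is
$$2h(p)+\Theta\big(\min\{1,\sqrt{\log(1/\delta)/t}\}\big)$$
for large $t$ and $\delta\le t^{-C}$. So the converse is also tight for a problem whose classical optimum is reached by linear codes.

## VIII. Conclusion

The constant-locality rates can be approached exponentially fast in the number of probes. For sources with full support, any further saving is limited by a square-root law in $\log(1/\delta)/t$. These results determine the order of the optimal locality for lossless compression of almost every source, and for Slepian–Wolf coding and computing with side information under the stated conditions.

We have not determined the leading constants, and the encoder of Theorem 1 is not shown to be computationally efficient. The converse does not cover sources with zero entries, or decoders whose addresses depend on the side information. For a general distributed function, a matching upper bound would require a convergence rate for the classical problem.

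## Appendix A: Proof of Theorem 2

Assume $\Delta_t>0$, and take a code of rate $R$ and error at most $\delta<\Delta_t/2$. Put
$$\gamma'=R-H(X)+h(\delta)+\delta\log|\mathcal X|.$$
Fano's inequality gives $nR-H(M)\le n\gamma'$.

Each decision tree contains at most $2^t$ addresses. Let $B$ consist of the bits that occur in more than $K=2^{t+2}/\Delta_t^2$ trees, so that $|B|\le n2^t/K$. Let $L$ be the other bits, and let $L_i$ be those among them that occur in tree $i$. Since $|L|-H(L|B)\le n\gamma'$, Shearer's inequality gives
$$\frac1n\sum_i\big(|L_i|-H(L_i|B)\big)\le K\gamma'.$$
Independence of the source symbols gives $\frac1n\sum_iI(X_i;B)\le2^t/K$.

If $B$ is fixed and $L_i$ is uniform, every output probability of tree $i$ is a multiple of $2^{-t}$. Compare this output law successively with the law of $\hat X_i$ given $B$, the law of $X_i$ given $B$, and $p$. Averaging over $i$ and $B$ and applying Pinsker's inequality, we find
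$$\Delta_t\le\sqrt{K\gamma'}+\delta+\sqrt{2^t/K}.$$
Hence $\gamma'\ge(\Delta_t/2-\delta)^2/K$. Let $\delta\to0$. ∎

## Appendix B: Proof of Theorem 3

We use the Poisson matching argument of Li and Anantharam [22] on blocks of length $b$. Put $R_k^*=I(X_k;U_k|X_0,U_1,\dots,U_{k-1})$ and $L=2^{\lfloor b(R_k^*+\gamma)\rfloor}$. In this proof, lowercase letters denote blocks.

Draw independent unit exponential variables $Y(u,j)$ for $u\in\mathcal U_k^b$ and $j\in[L]$, independently for each encoder. Given $x$, encoder $k$ finds the pair $(u,j)$ minimizing $LY(u,j)/p(u|x)$, and sends $j$. The selected $u$ has law $p(u|x)$. The minimum value $\tau$ is a unit exponential variable, independent of the selected pair.

Suppose the decoder already knows $v=(x_0,u_1,\dots,u_{k-1})$. It selects the $u'$ minimizing $Y(u',j)/p(u'|v)$. Given $(x,v,u,j,\tau)$, each other $Y(u',j)$ stochastically dominates a unit exponential variable. A union bound and $\mathbb E\tau=1$ show that the conditional probability of $u'\neq u$ is at most
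$$\min\Big\{1,\frac{p(u|x)}{L\,p(u|v)}\Big\}.$$

The quantity $\log(p(u|x)/p(u|v))$ is a sum of $b$ bounded i.i.d. variables with mean $R_k^*$. By Hoeffding's inequality, the probability of any decoding failure is at most $m(e^{-cb\gamma^2}+2^{1-b\gamma/2})$. This is at most $\delta$ for $b=\lceil C\gamma^{-2}\log\frac1\delta\rceil$.

Fix the exponential variables so that this bound holds. The decoder reads all $O(b)$ bits of the block and applies $g$. ∎

## Appendix C: Proof of Lemma 7

Call a tuple of sets $B_k\subseteq\mathcal X_k$, $k\in[m]$, *feasible* if for each $x_0$ there is one output within tolerance of $f(x_0,x_1,\dots,x_m)$ for all $(x_1,\dots,x_m)\in\prod_kB_k$.

We may treat $e>0$ as an upper bound on the error, since the case $e=0$ follows by a limit. Let $p_*=\min_{k,x}P_k(x)$ and $\tau=(2e/p_*)^{1/(2m)}$. Define
$$A_k=\{x:p(x|U_k)\ge\tau\}.$$
Call a set $B\subseteq\mathcal X_k$ *frequent* if $\mathbb P[A_k=B]\ge\tau$.

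Every tuple of frequent sets is feasible. Otherwise, let $x_0$ witness the failure. The event that $X_0=x_0$ and $A_k=B_k$ for all $k$ has probability at least $p_*\tau^m$. On this event the conditional error is at least $\tau^m$. This gives $e\ge p_*\tau^{2m}=2e$, a contradiction.

Except with probability $(|\mathcal X_k|+2^{|\mathcal X_k|})\tau$, the set $A_k$ is frequent and contains $X_k$. We may assume that this bound is less than $p_*$ for every $k$, since otherwise the lemma holds for large $C$. Then every $x\in\mathcal X_k$ lies in some frequent set $B_x$.

Put $U_k'=A_k$ if $A_k$ is frequent and contains $X_k$, and put $U_k'=B_{X_k}$ otherwise. The channels $p(u_k'|x_k)$ are valid. Since $U_k'$ takes at most $2^{|\mathcal X_k|}$ values, Fano's inequality gives
$$I(X_k;U_k')\le I(X_k;A_k)+H(U_k'|A_k)\le I(X_k;U_k)+C\sqrt\tau .$$
Multiply by $\lambda_k$ and sum over $k$. ∎

## Appendix D: Proof of Lemma 8

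The Wyner–Ziv converse gives $nR\ge\sum_iI(X_{1,i};U_i|X_{0,i})$, where $U_i=(M_1,X_{0,[n]\setminus\{i\}})$. Moreover, $U_i-X_{1,i}-X_{0,i}$ is a Markov chain, and $\hat Z_i$ is a function of $(U_i,X_{0,i})$. By concavity, it suffices to treat one position with error at most $e>0$.

Let $A=\{x:p(x|U)\ge\sqrt e\}$. If $A$ is not feasible in the sense of Appendix C, then the conditional error given $U$ is at least $\sqrt e\,\min P$. So $A$ is feasible and contains $X_1$, except with probability $C\sqrt e$.

Put $U'=A$ in that case, and $U'=\{X_1\}$ otherwise. This is a valid test channel. By Fano's inequality,
$$R_{\rm WZ}\le I(X_1;U'|X_0)\le I(X_1;U|X_0)+H(U'|A)\le I(X_1;U|X_0)+Ce^{1/4}.\qquad∎$$
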